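\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\EDdeg}{EDdeg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\reg}{reg}

\title[ED degree for arbitrary cameras]{Euclidean distance degree of the multiview variety for arbitrary cameras}
\author{Claude}
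\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxim, Rodriguez and Wang computed the Euclidean distance degree of the affine multiview variety of $n$ cameras in general position. We remove the general position hypothesis. For every arrangement of cameras, the degree is an explicit sum over the intersections of the principal planes and the centers, minus a defect that is read off from the isotropic locus at infinity. For real cameras with arbitrary positions and orientations and general focal lengths, we give the defect in closed form. We also determine exactly which arrangements have the generic degree, and we treat spherical rigs, translating cameras and turntables.
\end{abstract}

\maketitle

\section{Introduction}

Write $Q(z)=z_1^2+\dots+z_m^2$. Given an irreducible closed subvariety $X\subset\C^m$ and a general point $u\in\C^m$, the function $Q(z-u)$ has finitely many critical points on $X_{\reg}$. Their number is the \emph{Euclidean distance degree} (ED degree) $\EDdeg(X)$ of \cite{DHOST}. It measures how hard it is to find the point of $X$ nearest to $u$ by algebraic methods.

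We study this number for the triangulation problem of computer vision. A \emph{camera} is a $3\times4$ matrix $A_i$ of rank three, whose rows $a_i,b_i,c_i$ we view as linear forms on $\C^4$. Its kernel is the \emph{center} $P_i\in\PP^3$, and $H_i=\{c_i=0\}$ is its \emph{principal plane}. An \emph{arrangement} is a list $\cA=(A_1,\dots,A_n)$ of cameras whose centers are not all equal (for a common center, see Remark~\ref{common}). The \emph{affine multiview variety} $X_\cA\subset\C^{2n}$ is the closure of the image of
\[
\phi=\Big(\frac{a_1}{c_1},\frac{b_1}{c_1},\dots,\frac{a_n}{c_n},\frac{b_n}{c_n}\Big):\PP^3\dashrightarrow\C^{2n}.
\]
To triangulate a point from $n$ noisy images is to find the nearest point of $X_\cA$.

For general cameras the ED degree is $6$ when $n=2$ \cite{HS} and $47$ when $n=3$ \cite{SSN}. After an upper bound in \cite{HL}, Maxim, Rodriguez and Wang \cite{MRW} proved the conjecture of \cite{DHOST} that for general cameras it equals
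\[
N(n):=\frac92n^3-\frac{21}2n^2+8n-4=27\binom n3+6\binom n2+2n-4 .
\]
Analogous formulas are now known for points on a line \cite{RST}, on a rational curve \cite{FR} and on a plane \cite{HrS}, and many others are conjectured in \cite{DR}. All of these concern general cameras. However, cameras are often placed in special positions by design, and then the degree can be much smaller. The closest result that we know in this direction is for two views: Rydell, B\"okman, Kahl and Kohn \cite{RBKK} describe pairs of cameras, and weightings of the metric, for which $6$ drops to $4$ or $2$. In this paper we solve the following problem.

\begin{problem}
Determine $\EDdeg(X_\cA)$ for every arrangement $\cA$.
\end{problem}

The \emph{flats} of $\cA$ are the distinct principal planes $H$, the lines $L$ that are intersections of principal planes, and the points $p$ that are intersections of principal planes or are centers. The letters $H,L,p$ will always denote flats. Let $k_F$ be the number of distinct principal planes containing a flat $F$, and put
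\[
w_L=k_L-1,\qquad w_p=1-k_p+\sum_{L\ni p}w_L .
\]
A flat $F$ is \emph{pointed} if all cameras whose principal planes contain $F$ have the same center. This center lies on $F$, and we call it the \emph{apex} of $F$. For a pointed plane $H$, let $\tau_H$ be the number of non-pointed lines $L\subset H$ through its apex. Define
\[
e(\cA)=-4+\sum_F e_F,\qquad \nu(\cA)=\sum_F\nu_F,
\]
where the contribution of each flat is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{not pointed}}&\multicolumn{3}{c}{\text{pointed}}\\
F&H&L&p&H&L&p\\ \hline
e_F&5&6w_L&27w_p&13-12\tau_H&-18w_L&-9k_p-2\\
\nu_F&0&12w_L&12w_p&4-8\tau_H&-4w_L&-8k_p
\end{array}
\]

In Section~\ref{model} we construct an explicit blowup $Y$ of $\PP^3$ on which $\phi$ extends to a morphism to $\PP^{2n}$. The hyperplane at infinity pulls back to a reduced normal crossing divisor $D$, and the quadric $Q=0$ cuts out the \emph{isotropic locus} $C\subset D$. Let $C^\circ$ be the part of $C$ in the smooth locus of $D$, and let $\Lambda\subset Y$ be the pullback of a general hyperplane. Our main result is the following.

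\begin{theorem}\label{main}
For every arrangement $\cA$ of complex cameras,
\[
\EDdeg(X_\cA)=e(\cA)-\delta(\cA),\qquad\text{where}\quad
\delta(\cA)=\nu(\cA)+\chi(C^\circ\setminus\Lambda)-\Theta\ \geq 0
\]
and $\Theta$ is the contribution \eqref{Theta} of the singular points of $D$ that lie on $C$. The number $e(\cA)$ is the ED degree of $X_\cA$ with respect to a general quadratic form.

If the cameras are real, then $C$ is a curve, $\chi(C^\circ\setminus\Lambda)=\chi(C^\circ)-D\cdot C_{\rm red}$, and $\Theta$ is a finite sum of the nonnegative integers computed in Lemma~\ref{double}.
\end{theorem}

The equations of $C^\circ$ are \eqref{CF} and \eqref{CpF} below. They do not involve the data point $u$. For most real arrangements the defect $\delta$ has a closed form. Scale the matrices so that cameras with the same principal plane $H$ have the same third row $c_H$, and put $q_H=\sum_{H_i=H}(a_i^2+b_i^2)$. Call a non-pointed line $L$ \emph{conformal} if the binary forms $q_H|_L$, for $H\supset L$, are all proportional.

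\begin{theorem}\label{real}
For an arrangement of real cameras, the formula
\[
\EDdeg(X_\cA)=e(\cA)-4\sum_{L\ \mathrm{conformal}}w_L
\]
holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\cA$ is obtained from an arbitrary real arrangement by multiplying $a_i$ and $b_i$ by $\lambda_{H_i}$, for general real numbers $\lambda_H$.
\item[(b)] Among the distinct principal planes, no three share a line, no three pass through a center, and no four share a point.
\end{enumerate}
\end{theorem}

The operation in (a) only changes focal lengths. It preserves the flats, their apices and the conformal lines.

We also determine what ``general'' means in the theorem of \cite{MRW}. Each principal plane $H_i$ contains two \emph{isotropic lines} $K_i^\pm=\{c_i=a_i\pm\sqrt{-1}\,b_i=0\}$.

\begin{theorem}\label{sharp}
For every arrangement of $n$ complex cameras, $\EDdeg(X_\cA)\le N(n)$. Equality holds if and only if no point of $\PP^3$ lies on four members of the list
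\[
H_1,K_1^+,K_1^-,\ \dots,\ H_n,K_n^+,K_n^- .
\]
\end{theorem}

The inequality also follows from \cite{MRW} by semicontinuity, and the new part is the criterion for equality. It shows, for instance, that collinear centers do not lower the degree. On the other hand, $n$ views by a translating camera at distinct depths have degree at most $4n-6$, and $n$ equally spaced turntable views have degree $\frac12(31n^2-69n+22)$ when no further coincidence occurs; see Section~\ref{examples}. The turntable also shows that the formula of Theorem~\ref{real} does not hold for all real arrangements.

Our starting point is the Euler characteristic formula of \cite{MRW}, which involves the section of $X$ by a general sphere. We let the sphere degenerate to the union of a general hyperplane and the hyperplane at infinity. The change in topology is measured by Milnor fibers of meromorphic functions, in the sense of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}. The outcome (Theorem~\ref{infinity}) is an affine counterpart of a formula of Aluffi and Harris \cite{AH} for projective varieties. In the projective setting, the defect was related to vanishing cycles in \cite{MRW2,MRW3}. To evaluate our formula we use logarithmic Chern classes, as in \cite{CHKS}, on a modification of the wonderful model of De Concini and Procesi \cite{DP}.

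Section~\ref{milnor} contains the local computations. In Section~\ref{top} we express the ED degree through the divisor at infinity. Section~\ref{cv} contains the proofs of the three theorems and the examples.

\section{Milnor fibers of meromorphic functions}\label{milnor}

\subsection{Degeneration to infinity}
Let $Y$ be a smooth projective variety. The \emph{specialization} of a constructible function $\alpha$ on $Y\times\C$ is
\[
\psi\alpha(y)=\int_{B_y\times\{\eps\}}\alpha\,d\chi ,
\]
where $B_y$ is a small open ball around $y\in Y$, and $\eps\neq0$ is much smaller than its radius. By Verdier \cite{Ve}, $\psi\alpha$ is constructible and $\psi$ commutes with proper pushforward. The same holds locally, for analytically constructible functions. In particular, $\int_{Y\times\{\eps\}}\alpha\,d\chi=\int_Y\psi\alpha\,d\chi$ for small $\eps\ne0$.

Let $D$ be an effective divisor on $Y$ with equation $s$, and put $M=Y\setminus D$. Fix a section $q$ of $\cO(2D)$. Let $\Lambda=\{l=0\}$ be a general member of a base point free subsystem of $|D|$.

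\begin{definition}
For $y\in D$, trivialize $\cO(D)$ near $y$ and put
\[
\theta(y)=\chi\big(\{s=\eps q\}\cap B_y\setminus D\big).
\]
\end{definition}

This is the Euler characteristic of the Milnor fiber of the meromorphic germ $s/q$. The next proof follows the method of A'Campo, as adapted in \cite{GLM}.

\begin{proposition}\label{pencil}
The function $\theta$ is constructible, and it does not change if $s$ or $q$ is multiplied by a local unit. For small $\eps\neq0$,
\[
\chi\big(M\cap\{sl=\eps q\}\big)=\chi(M\cap\Lambda)+\int_{D\setminus\Lambda}\theta\,d\chi .
\]
\end{proposition}

\begin{proof}
Choose a resolution $\rho:\tilde Y\to Y$, isomorphic over $M$, such that $\tilde D=\rho^{-1}(D)_{\rm red}$ has simple normal crossings and the ideal $(s,q)$ becomes locally principal. Locally $s=g\tilde s$ and $q=g\tilde q$, where $\tilde s$ and $\tilde q$ have no common zero. By Bertini's theorem, $\tilde\Lambda=\rho^*\Lambda$ is smooth and $\tilde D+\tilde\Lambda$ has simple normal crossings. Let $\alpha$ be the indicator function on $\tilde Y\times\C$ of $\{sl=\eps q\}\cap(M\times\C)$. We compute $\psi\alpha(y)$ for $y\in\tilde Y$.

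Suppose that $\tilde s(y)=0$. The equation reads $\tilde sl/\tilde q=\eps$, and the left side is a monomial in suitable coordinates adapted to $\tilde D+\tilde\Lambda$. If only one branch of $\tilde D+\tilde\Lambda$ passes through $y$, the solution set is a union of $\operatorname{ord}_y\tilde s$ contractible pieces. Otherwise its part outside $\tilde D$ has a circle action without fixed points, so $\psi\alpha(y)=0$.

Suppose that $\tilde s(y)\ne0$. The equation reads $l-\eps\tilde q/\tilde s=0$, and it has no nearby solutions unless $y\in\tilde\Lambda$. In that case the left side can replace $l$ as an adapted coordinate. Hence $\psi\alpha(y)=\chi(\tilde\Lambda\cap B_y\setminus\tilde D)$, which is $1$ for $y\in M$ and $0$ for $y\in\tilde D$.

Let $\tilde\theta$ be equal to $\operatorname{ord}_y\tilde s$ at the smooth points of $\tilde D$ and to zero elsewhere. We have shown that $\psi\alpha=1_{M\cap\Lambda}+\tilde\theta\cdot1_{\tilde D\setminus\tilde\Lambda}$. The same computation, with any local unit in place of $l$, gives $\theta=\rho_*\tilde\theta$. All the assertions follow.
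\end{proof}

\subsection{Normal crossing divisors}
Assume now that $D$ is reduced with simple normal crossings. Let $D^\circ$ and $\Sigma$ be its smooth and singular loci. Put $C=D\cap\{q=0\}$ and $C^\circ=C\cap D^\circ$, and write $E^\circ=E\cap D^\circ$ for a component $E$ of $D$.

\begin{lemma}\label{easy}
We have $\theta=1$ on $D^\circ\setminus C$, and $\theta=0$ on $C^\circ$ and on $\Sigma\setminus C$.
\end{lemma}

\begin{proof}
For $y\notin C$ this is the first case of the preceding proof. For $y\in C^\circ$, the function $s-\eps q$ can replace $s$ as a coordinate, so $\{s=\eps q\}\cap B_y$ is contractible. Its intersection with $D$ is $C\cap B_y$, which is also contractible.
\end{proof}

The remaining part of the integral in Proposition~\ref{pencil} is
\begin{equation}\label{Theta}
\Theta:=\int_{(C\cap\Sigma)\setminus\Lambda}\theta\,d\chi .
\end{equation}
When $\dim Y=3$, we call the intersections of two and of three components of $D$ \emph{double curves} and \emph{triple points}.

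\begin{lemma}\label{double}
Let $x_1,x_2,t$ be coordinates at $y$ with $s=x_1x_2$, and suppose that $q(0,0,t)$ vanishes to finite order $r\geq1$. Let $g(t,\eps)$ be the value of $x_1x_2-\eps q$, as a function of $(x_1,x_2)$, at its unique critical point near the origin. Then $\theta(y)+1$ is the number of distinct roots of $g(\cdot,\eps)$ near $t=0$, for small $\eps\neq0$. In particular, $0\le\theta(y)\le r-1$.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, a change of coordinates that preserves $t$ and $\eps$ turns $x_1x_2-\eps q$ into $u_1u_2+g(t,\eps)$. Here $g=-\eps q(0,0,t)+O(\eps^2)$, so $g(\cdot,\eps)$ has $r$ roots near zero, counted with multiplicity. Project $\{u_1u_2+g=0\}$ to the $t$-disc. The fibers are contractible over the roots and are annuli elsewhere, so the Euler characteristic is the number of distinct roots. Removing $D$ removes the contractible set $C\cap B_y$.
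\end{proof}

For example, $q=t^2+x_1+x_2$ gives $g=-\eps t^2-\eps^2$ and $\theta=1$, while $q=t^2+x_1^2+x_2^2$ gives $g=-\eps t^2$ and $\theta=0$.

\section{Topology at infinity and the Euclidean distance degree}\label{top}

\subsection{A formula at infinity}
Let $X\subset\C^m$ be an irreducible closed subvariety, with local Euler obstruction $\Eu_X$.

\begin{theorem}[{\cite[Theorem 1.3]{MRW}}]\label{mrw}
If $S=\{Q(z-\beta)+\beta_0=0\}$ for general $(\beta_0,\beta)\in\C^{m+1}$, then $\EDdeg(X)=(-1)^{\dim X}\int_{X\setminus S}\Eu_X\,d\chi$.
\end{theorem}

\begin{definition}
A \emph{model} of $X$ is a morphism $\bar\phi:Y\to\PP^m$ from a smooth projective variety with two properties. The hyperplane at infinity pulls back to a reduced simple normal crossing divisor $D$, and the restriction $\phi$ of $\bar\phi$ to $M=Y\setminus D$ satisfies $\phi_*1_M=\Eu_X$.
\end{definition}

For a model we use the notation of Section~\ref{milnor}. The sections $s$, $q$ and $l$ are the pullbacks of $z_0$, of $Q(z_1,\dots,z_m)$ and of a general linear form in $z_0,\dots,z_m$.

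\begin{theorem}\label{infinity}
For any model of $X$,
\[
(-1)^{\dim X}\EDdeg(X)=\chi(M\setminus\Lambda)-\chi\big(D^\circ\setminus(C\cup\Lambda)\big)-\Theta .
\]
\end{theorem}

\begin{proof}
For general $l$ and all but finitely many $\eps$, the sphere $S=\{\eps Q(z)=l(1,z)\}$ is general. Its preimage in $M$ is $M\cap\{sl=\eps q\}$. By Theorem~\ref{mrw}, the left side equals $\chi(M)-\chi(M\cap\{sl=\eps q\})$. Now apply Proposition~\ref{pencil} and Lemma~\ref{easy}.
\end{proof}

\begin{remark}\label{persist}
An isolated critical point of a holomorphic function leaves at least one isolated critical point nearby after any small perturbation. Hence, for every $u$, the function $Q(z-u)$ has at most $\EDdeg(X)$ isolated critical points on $X_{\reg}$. For general $u$ the critical points avoid any given proper closed subvariety of $X$, because the ED correspondence is irreducible of dimension $m$ \cite[Theorem 4.1]{DHOST}.
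\end{remark}

\subsection{The defect of a threefold}
Suppose that $\dim Y=\dim X=3$. Let $\kappa_j$ be the Chern classes of $\Omega^1_Y(\log D)$, and define
\[
\gamma(Y,D)=(\gamma_0,\gamma_1,\gamma_2,\gamma_3),\qquad \gamma_j=\kappa_{3-j}\cdot D^j .
\]
We recall some standard facts. We have $\gamma_0=-\chi(M)$. Adding a transversal smooth component $E$ to $D$ divides the total Chern class by $1-E$. The classes $\kappa_j$ restrict on a component $E$ of $D$ to the logarithmic Chern classes of the pair $(E,E\cap\Sigma)$. In particular, $\kappa_2\cdot E=\chi(E^\circ)$.

We say that $q$ is \emph{transversal along $\Sigma$} if it is nonzero at the triple points and has only simple zeros on each double curve.

\begin{corollary}\label{threefold}
Put $e=\gamma_0+2\gamma_1+4\gamma_2+8\gamma_3$, $\nu=2\gamma_2+6\gamma_3$ and $\delta=\nu+\chi(C^\circ\setminus\Lambda)-\Theta$.
\begin{enumerate}
\item $\EDdeg(X)=e-\delta$.
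\item If $q$ is transversal along $\Sigma$ and cuts out a reduced curve on $D^\circ$, then $\delta$ is the sum of the Milnor numbers of $C^\circ$.
\item The ED degree of $X$ for a general quadratic form is $e$, and $\delta\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The facts just recalled give
\[
-\chi(M\setminus\Lambda)=\gamma_0+\gamma_1+\gamma_2+\gamma_3,\qquad \chi(D^\circ\setminus\Lambda)=\gamma_1+\gamma_2+\gamma_3 .
\]
The sum of these numbers is $e-\nu$, so (1) follows from Theorem~\ref{infinity}.

In (2) we have $\Theta=0$ by Lemma~\ref{double}. On a component $E$, the curve $C\cap E$ has class $2D|_E$ and is transversal to the double curves. If $\mu_E$ is its total Milnor number, adjunction gives $\chi(C\cap E^\circ)=-2D(\kappa_1+2D)E+\mu_E$. Removing $\Lambda$ deletes $2D^2E$ points. Summing over $E$, we get $\chi(C^\circ\setminus\Lambda)=-\nu+\sum_E\mu_E$.

After a linear change of coordinates, (1) and (2) apply to any nondegenerate quadratic form. For a general form, (2) and Bertini's theorem show that the defect is zero. Perturbing $Q$ to a general form, we get $\EDdeg(X)\le e$ from Remark~\ref{persist}.
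\end{proof}

\section{Application to computer vision}\label{cv}

Fix an arrangement $\cA$ with $k$ distinct principal planes, and let $U\subset\PP^3$ be their complement.

\subsection{A model of the multiview variety}\label{model}
Blow up all points $p$, and then the strict transforms of all lines $L$, which are disjoint. Call the result $Y_0$. Each flat $F$ gives a divisor $E_F$, where $E_H$ is the strict transform of $H$. The divisor $D_0=\sum_FE_F$ has simple normal crossings, and some of its components meet exactly when the corresponding flats form a chain \cite{DP}.

Next, for every non-pointed point $p$, blow up the curves $E_p\cap E_L$ for the lines $L$ with apex $p$. Then blow up the curves $E_p\cap E_H$ for the planes $H$ with apex $p$. Denote the new divisors by $E_{p,L}$ and $E_{p,H}$, and keep the old names for strict transforms. We obtain $\pi:Y\to\PP^3$. Let $D$ be the sum of all the $E_F$ and $E_{p,F}$, except for the $E_p$ with $p$ pointed. It has simple normal crossings.

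Consider the map $\phi_H=[c_H:a_i:b_i]_{H_i=H}$ from $\PP^3$ to a projective space. It is a linear embedding if $H$ is not pointed. Otherwise it is the projection from the apex, followed by a linear embedding. So it is a morphism on $Y_0$, where the hyperplane at infinity pulls back to $\sum_{F\subseteq H}E_F$, with the term of the apex omitted if $H$ is pointed. Let $D_H$ be the pullback of this divisor to $Y$.

\begin{lemma}\label{poles}
We have $D_H\le D$ for all $H$. Near each point of $D$, we have $D_H=D$ for some $H$.
\end{lemma}

\begin{proof}
If $p$ is pointed, every plane through $p$ has apex $p$, so $E_p$ occurs in no $D_H$. If a line or plane $F$ has apex $p$, so does every $H\supseteq F$. Hence no $D_H$ contains both $E_p$ and $E_F$, and $E_{p,F}$ has multiplicity at most one in $D_H$. This proves the first claim.

Let $y\in D$. Suppose first that $y$ lies on no component $E_p$ of $D$. The lines and planes $F$ such that $y$ lies on $E_F$ or on $E_{p,F}$ form a chain, and any $H$ containing its largest member will do. Suppose next that $y\in E_p\subset D$, and let $F$ be the largest flat with $y\in E_F$. Then $F$ does not have apex $p$, since $p$ is not pointed and $E_p$ has been separated from the divisors of the flats with apex $p$. So some $H\supseteq F$ does not have apex $p$. For this $H$, the divisor $D_H$ contains $E_p$, all the $E_{p,F'}$, and all the $E_{F'}$ with $p\in F'\subseteq F$.
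\end{proof}

\begin{proposition}\label{ismodel}
The map $\phi$ extends to a model $\bar\phi:Y\to\PP^{2n}$ of $X_\cA$, with divisor at infinity $D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{poles}, the function $1$ and the coordinates of $\phi$ generate $\cO(D)$. So $\bar\phi$ is a morphism with divisor at infinity $D$, and $\phi:M\to X_\cA$ is proper and surjective. It remains to show that $\phi_*1_M=\Eu_{X_\cA}$.

Note that $M$ is an open subset of the blowup of $\PP^3$ at the centers. Given $y\in M$, choose a camera $i$, centered at $\pi(y)$ if $\pi(y)$ is a center. Near $y$ this camera is a submersion, whose fiber through $y$ is the strict transform of a line $\ell\ni P_i$. Suppose that some center $P_j$ is not on $\ell$. Then camera $j$ embeds $\ell$, so $\phi$ is an immersion at $y$. Moreover, cameras $i$ and $j$ together determine $\pi(y)$, and then camera $i$ determines $y$. So $y$ is the only point in its fiber.

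Thus $\phi$ is a closed embedding, and we are done, unless all centers lie on a line whose strict transform $R$ meets $M$. In that case $\phi$ takes a constant value $o$ on $R\cap M$, and properness forces $R\subset M$. So $\phi^{-1}(o)=R\cong\PP^1$, and $\phi$ is an isomorphism over $X_\cA\setminus\{o\}$. We need $\Eu_{X_\cA}(o)=2$.

At a point that is smooth or an isolated singularity, the Euler obstruction is the Euler characteristic of the Milnor fiber of a general linear function $\lambda$ \cite[Theorem 3.1]{BLS}. As $d\phi$ has rank two along $R$, the forms $d(\lambda\circ\phi)$ generate the conormal bundle of $R$. This bundle has rank two, so a general such form has no zero on the curve $R$. Hence $\lambda\circ\phi$ has contractible Milnor fibers along $R$. Since specialization commutes with $\phi_*$, we get $\Eu_{X_\cA}(o)=\chi(R)=2$.
\end{proof}

\subsection{Chern numbers}

\begin{proposition}\label{chern}
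The vector $\gamma(Y,D)$ is the sum of $(-4,0,0,0)$ and the following contributions of the flats.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&\text{not pointed}&\text{pointed}\\ \hline
H&(3,3,-3,1)&(3,\,3,\,-1-\tau_H,\,1-\tau_H)\\
L&w_L(-2,-4,0,2)&w_L(-2,-4,-2,0)\\
p&w_p(1,3,3,1)&(k_p-2,\,k_p,\,-k_p,\,-k_p)
\end{array}
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the pair $(Y_0,D_0)$.} We show that $\gamma(Y_0,D_0)$ is obtained by using the first column for all flats. The identity $1_U=1-\sum1_H+\sum w_L1_L-\sum w_p1_p$ gives the value of $\gamma_0=-\chi(U)$. The other three entries are the sum over all components $E$ of
\[
\Gamma(E)=\big(\chi(E^\circ),\ \kappa_1D_0E,\ D_0^2E\big).
\]
If $h$ is the hyperplane class of $\PP^3$, then
\begin{align*}
D_0&=kh-\sum_p(k_p-1)E_p-\sum_L(k_L-1)E_L,\\
\kappa_1&=(k-4)h-\sum_p(k_p-3)E_p-\sum_L(k_L-2)E_L .
\end{align*}

Let $r_H$ be the number of lines in $H$, and $r_{H,p}$ the number of those through $p$. On $E_H$ we have $E_L=h-\sum_{p\in L}E_p$ for $L\subset H$. Since $\sum_{L\subset H}w_L=k-1$ and $\sum_{p\in L\subset H}w_L=k_p-1$, it follows that $D_0|_{E_H}=h$. Hence
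\[
\Gamma(E_H)=\Big(3-2r_H+\sum_{p\in H}(r_{H,p}-1),\ r_H-3,\ 1\Big).
\]

Let $r_L$ be the number of points $p$ on $L$. The boundary of $E_L\cong L\times\PP^1$ consists of $k_L$ curves $L\times\{H\}$, on which $D_0$ has degree $1$, and $r_L$ curves $\{p\}\times\PP^1$. On the fibers over $L$, the degree of $D_0$ is $w_L$. Hence
\[
\Gamma(E_L)=\big((r_L-2)(k_L-2),\ (r_L-2)w_L+k_L-2,\ 2w_L\big).
\]

The surface $E_p$ is a plane blown up at one point for each $L\ni p$, and $-E_p|_{E_p}$ is the class of a line. Its boundary consists of $k_p$ lines and the exceptional curves. Using $\sum_{L\ni p}k_Lw_L=k_p(k_p-1)$ and $\sum_{L\ni p}w_L=w_p+k_p-1$, we find
\[
\Gamma(E_p)=(w_p-k_p+2,\ 2w_p-k_p+1,\ w_p).
\]

Now add these vectors, using $\sum_Hr_H=\sum_Lk_L$ and $\sum_{H\ni p}r_{H,p}=\sum_{L\ni p}k_L$, and distributing the multiples of $r_L$ among the points of $L$. Each plane contributes $(3,-3,1)$, each line $w_L(-4,0,2)$, and each point $w_p(3,3,1)$, as claimed.

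The passage from $(Y_0,D_0)$ to $(Y,D)$ takes place near the disjoint divisors $E_p$, so we may treat one point at a time.

\emph{Step 2: a non-pointed point $p$.} Let $\Delta$ be a simple normal crossing divisor on a threefold. Let $B\cong\PP^1$ be a double curve with $r$ triple points and with normal bundle of degree $d$. Then $\kappa_1B=r-2$ and $\Delta B=d+r$. Blow up $B$, with exceptional divisor $E$, and replace $\Delta$ by its reduced total transform. The logarithmic cotangent bundle pulls back, and the new divisor is the pullback of $\Delta$ minus $E$. Since $E^2$ pushes forward to $-B$ and $E^3=-d$, the vector $\gamma$ changes by
\[
(0,\,0,\,-\kappa_1B,\,-3\Delta B+d)=(0,\,0,\,2-r,\,-2d-3r).
\]

For $B=E_p\cap E_L$ we have $r=k_L$ and $d=-1$, so the change is $(0,0,2-k_L,2-3k_L)$. Next let $H$ have apex $p$ and contain $\sigma_H$ pointed lines. After the first blowups, $B=E_p\cap E_H$ has self-intersection $1-\sigma_H-\tau_H$ in $E_p$ and $-1-\sigma_H$ in $E_H$. Thus $d=-2\sigma_H-\tau_H$ and $r=\sigma_H+\tau_H$, and the change is $(0,0,2-\sigma_H-\tau_H,\sigma_H-\tau_H)$.

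Summing over the flats with apex $p$, we have $\sum\sigma_H=\sum k_L$. So the total change is $w_L(0,0,-2,-2)$ for each such line and $(0,0,2-\tau_H,-\tau_H)$ for each such plane. These are the differences between the two columns.

\emph{Step 3: a pointed point $p$.} Here $E=E_p$ is removed from the divisor. The total Chern class is multiplied by $1-E$, and $D_0$ becomes $D'=D_0-E$. So $\gamma$ decreases by
\[
\big(\kappa_2,\ \ \kappa_2+\kappa_1D',\ \ \kappa_1(D_0+D')+D'^2,\ \ D_0^2+D_0D'+D'^2\big)\cdot E .
\]
By Step 1, we have $\kappa_1D'E=2w_p-2$, $D_0D'E=w_p+k_p-1$ and $D'^2E=w_p+2k_p-1$. The decrease is therefore
\[
(w_p-k_p+2,\ 3w_p-k_p,\ 5w_p+k_p-2,\ 3w_p+3k_p-2).
\]
On the other hand, all flats through $p$ have apex $p$, and $\tau_H=0$ for the planes among them. Moving these flats to the second column adds
\[
k_p(0,0,2,0)+(w_p+k_p-1)(0,0,-2,-2)+(k_p-2,k_p,-k_p,-k_p)-w_p(1,3,3,1),
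\]
which is the negative of the previous vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{chern}, the numbers $e$ and $\nu$ of Corollary~\ref{threefold} are $e(\cA)$ and $\nu(\cA)$. Together with Proposition~\ref{ismodel}, this proves the first part.

For real cameras the whole construction is defined over $\R$. The triple points are real, and every component and every double curve of $D$ has real points. A nonzero real vector is not isotropic, so $q$ vanishes at no real point of $D$. Thus $C$ is a curve, and $C\cap\Sigma$ is a finite set of points to which Lemma~\ref{double} applies. A general $\Lambda$ misses this set and meets $C$ in $D\cdot C_{\rm red}$ points.
\end{proof}

\begin{remark}\label{common}
If all cameras have the same center, then $X_\cA$ is a smooth surface and $\phi:M\to X_\cA$ is a $\PP^1$-bundle. So $\phi_*1_M=2\Eu_{X_\cA}$, and the same computation gives $\EDdeg(X_\cA)=\frac12(\delta(\cA)-e(\cA))$, with $\delta(\cA)$ defined by the same expression.
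\end{remark}

\subsection{The isotropic locus}
We have $q=\sum_Hg_H$, where $g_H=s^2q_H/c_H^2$ is a regular section of $\cO(2D)$. So $C\cap E^\circ$ is cut out by the coefficient of the double pole of $\sum q_H/c_H^2$ along $E$.

Let $\hat F\subset\C^4$ be the subspace underlying a flat $F$. A general point of $E_F$ is the limit as $\eta\to0$ of an arc $v+\eta t$, with $(v,t)\in\PP(\hat F)\times\PP(\C^4/\hat F)$. Therefore $C\cap E_F^\circ$ has the equation
\begin{equation}\label{CF}
\sum_{H\supseteq F}\frac{q_H(v)}{c_H(t)^2}=0 .
\end{equation}
If $F$ has apex $p$, the numerators depend only on $v$ modulo $\hat p$. We then read $v$ in $\PP(\hat F/\hat p)$, so that \eqref{CF} also holds at any points of $E_F^\circ$ over $p$. Likewise, a point of $E_{p,F}^\circ$ is the limit of an arc $p+\eta v+\eta^2t$, where $v\in\hat F/\hat p$ and $t\in\C^4/\hat F$ are taken modulo $(v,t)\sim(\lambda v,\lambda^2t)$. So $C\cap E_{p,F}^\circ$ has the equation
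\begin{equation}\label{CpF}
\sum_{H\supseteq F}\frac{q_H(v)}{c_H(t)^2}+\sum_{H\ni p,\ H\not\supseteq F}\frac{q_H(p)}{c_H(v)^2}=0 .
\end{equation}
No denominator vanishes on these open strata. Note also that $E_H$ lies in no $D_{H'}$ with $H'\ne H$. So on $E_H$ the map $\bar\phi$ is $\phi_H$, with all other coordinates equal to zero.

\begin{proof}[Proof of Theorem~\ref{real}]
By Corollary~\ref{threefold}(2), it suffices to prove two statements. First, the only singularities of $C^\circ$ are $4w_L$ nodes for each conformal line $L$. Second, $q$ is transversal along $\Sigma$. In case (a), $q_H$ is replaced by $\lambda_H^2q_H$ while $(Y,D)$ stays fixed, so Bertini's theorem applies to the linear system spanned by the $g_H$.

\emph{Singularities of $C^\circ$.} The form $q_H$ is positive semidefinite, and its only possible real zero on $H$ is the apex. So $q_H|_H$ defines a smooth conic, or two distinct lines through the apex. The apex is blown up, so $C\cap E_H^\circ$ is smooth.

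If $L$ is conformal, \eqref{CF} becomes $f(v)\sum_{H\supset L}\omega_H/c_H(t)^2=0$, with $f$ positive definite and $\omega_H>0$. The second factor has $2w_L$ zeros, none at a zero of any $c_H$. They are simple, by Bertini's theorem in (a) and because $k_L=2$ in (b). This gives $4w_L$ nodes.

If $L$ is not conformal, the numerators in \eqref{CF} have no common zero. Indeed, for pointed $L$ they are positive constants. For non-pointed $L$, a common real zero would be an apex, and a common non-real zero would make them proportional. So $C\cap E_L^\circ$ is smooth in (a). In (b) the equation has two terms, both nonzero at any solution, and its derivative in $t$ is nonzero.

On $E_p^\circ$ and $E_{p,F}^\circ$, some $q_H(p)$ is nonzero because $p$ is not pointed. So there are no base points, which settles (a). In (b), the forms $c_H$ with $H\ni p$ are linearly independent, so $C\cap E_p^\circ$ is smooth. A divisor $E_{p,F}$ occurs in (b) only if $p$ lies on exactly two planes, of which $F$ is one and the other does not have apex $p$. Then \eqref{CpF} has two terms, and again its derivative in $t$ is nonzero at any solution.

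\emph{Transversality.} We already know that $q\ne0$ at the triple points. Each double curve $B$ is a real $\PP^1$. We use the fact that a real line meets the quadric $\{\sum z_j^2=0\}$ transversally, while a real point misses it.

Consider (a). In the blowup of $\PP^3$ at the points $p$, either $B$ maps to a point, or it maps isomorphically onto the strict transform of a line or onto a line in an exceptional plane. Hence each $\phi_H$ maps $B$ to a real point or isomorphically onto a real line. Let $y\in B$ be a common zero of the $g_H$, and choose $H$ with $D_H=D$ near $y$. Near $y$, the section $g_H$ is the pullback of the sum of squares by $\phi_H$, so $g_H|_B$ has a simple zero at $y$. Thus a general combination of the $g_H$ has simple zeros at the base points on $B$. Its other zeros on $B$ are simple by Bertini's theorem.

In (b) it is enough to check that $D\cdot B\le1$. If $B\subset E_H$, this holds because $\bar\phi=\phi_H$ there. If $B=E_p\cap E_L$, then $D\cdot B\le w_L=1$. The remaining double curves are of the form $E_{p,H}\cap E_L$ or $E_{p,H}\cap E_p$. The first is a fiber of the last blowup and has degree $1$. The second has degree $0$: the divisor $E_p$ lies in $D_{H'}$ only for the other plane $H'$ through $p$, and $\phi_{H'}$ is constant on it.
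\end{proof}

\subsection{Arrangements of maximal degree}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $\ell_i^\pm=a_i\pm\sqrt{-1}\,b_i$ and $q_i=\ell_i^+\ell_i^-$. If a point lies on four members of the list, we can choose the four so that $H_i$ is among them whenever $K_i^+$ or $K_i^-$ is. So such a point exists if and only if one of the determinants
\[
\begin{array}{ll}
{\rm(I)}\ \det(c_i,c_j,c_k,c_l),\qquad&{\rm(II)}\ \det(c_i,\ell_i^+,\ell_i^-,c_j),\\[3pt]
{\rm(III)}\ \det(c_i,\ell_i^\pm,c_j,c_k),\qquad&{\rm(IV)}\ \det(c_i,\ell_i^\pm,c_j,\ell_j^\pm)
\end{array}
\]
vanishes. Here the indices are distinct and the signs are independent.

Suppose first that no determinant of type I, II or III vanishes. Then the $H_i$ are distinct and have normal crossings, and each center lies on its own plane only. The pointed flats are the planes and the centers, so
\[
e(\cA)=-4+13n-11n+6\binom n2+27\binom n3=N(n).
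\]
The curve $C\cap E_{H_i}$ is the disjoint union of the strict transforms of $K_i^\pm$. These lines pass through no intersection point of three planes, and they meet each $L\subset H_i$ in two distinct points. For $L=H_i\cap H_j$, the restriction of $q$ to $E_p\cap E_L$ is $q_i(p)c_j(t)^2+q_j(p)c_i(t)^2$, with nonzero coefficients. So $q$ is transversal along $\Sigma$.

By \eqref{CF}, the curves $C\cap E_p^\circ$ are smooth. The curve $C\cap E_L^\circ$ is $q_i(v)+t^2q_j(v)=0$ with $t\in\C^*$. Its only singularities are two nodes over each common zero of $q_i|_L$ and $q_j|_L$. Hence
\begin{equation}\label{four}
\EDdeg(X_\cA)=N(n)-2\cdot\#\{\text{vanishing determinants of type IV}\}.
\end{equation}
In particular, the condition in the theorem is sufficient.

Now let $\cA$ be arbitrary. By the proof of Proposition~\ref{ismodel}, $\phi$ embeds the set $U^*$ of points of $U$ that are not collinear with all the centers as an open subset of the smooth locus of $X_\cA$. By Remark~\ref{persist}, the critical points for general $u$ lie in $U^*$, and they survive small perturbations of $\cA$. So $\EDdeg(X_\cA)$ is lower semicontinuous in $\cA$, and the inequality follows.

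By semicontinuity, it is enough to prove strict inequality at a general zero of each determinant. The determinants are distinct maximal minors of a generic $3n\times4$ matrix, so they are distinct irreducible polynomials. Thus we may assume that exactly one of them vanishes.

For type I, four points with $w_p=1$ are replaced by one with $w_p=3$, so $e(\cA)=N(n)-27$. For type II, the center $P_i$ is no longer pointed, $w_{P_i}=0$ and $\tau_{H_i}=1$, so $e(\cA)=N(n)-1$. In both cases Theorem~\ref{main} gives strict inequality. Type IV follows from \eqref{four}.

For type III, say that $\ell_i^+$ vanishes at $p=H_i\cap H_j\cap H_k$. Fix a general $u$. Use affine coordinates $(x,y,z)=(c_i,c_j,c_k)$ centered at $p$, and let $\cA_\eta$ be obtained by replacing $\ell_i^+$ with $\ell_i^++\eta^2$. Near $p$, the function $Q(\phi-u)$ for $\cA_\eta$ is
\[
f_\eta=\frac{(\eta^2+\alpha_1x+\alpha_2y+\alpha_3z)G_1}{x^2}+\frac{G_2}{y^2}+\frac{G_3}{z^2}+G_4 ,
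\]
where the $G_r$ are holomorphic and independent of $\eta$. Since no other determinant vanishes, $\alpha_2$, $\alpha_3$ and the numbers $\beta_r=G_r(p)$, $r\le3$, are nonzero. As $\eta\to0$,
\[
\eta^4f_\eta(\eta^3x,\eta^2y,\eta^2z)\longrightarrow\frac{\beta_1(1+\alpha_2y+\alpha_3z)}{x^2}+\frac{\beta_2}{y^2}+\frac{\beta_3}{z^2}
\]
locally uniformly on $(\C^*)^3$. The critical points of the limit are given by
\[
1+\alpha_2y+\alpha_3z=0,\qquad 2x^2=\beta_1\alpha_2y^3/\beta_2=\beta_1\alpha_3z^3/\beta_3 .
\]
There are three possible values of $y/z$, and for at least two of them the linear equation has a solution. So this critical set is finite and nonempty. Hence $f_\eta$ has an isolated critical point that tends to $p$. It lies in the set $U^*$ of $\cA_\eta$, since $p,P_i,P_j$ are not collinear. It is distinct from the perturbed critical points of $\cA$, which stay in a compact subset of $U$. By Remark~\ref{persist}, $\EDdeg(X_\cA)+1\le\EDdeg(X_{\cA_\eta})\le N(n)$.
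\end{proof}

\subsection{Examples}\label{examples}
All cameras below are real. A \emph{calibrated} camera has the form $\operatorname{diag}(f_i,f_i,1)R_i[I\,|-P_i]$, with $R_i$ a rotation and $P_i\in\R^3$. On its principal plane we have $a_i^2+b_i^2=f_i^2|y-P_i|^2$.

\begin{example}[Two views]
Theorem~\ref{real}(b) covers every pair of cameras. If $H_1=H_2$, the degree is $1$. Otherwise it is $6$, $5$ or $4$, according as none, one or both of the centers lie on $L=H_1\cap H_2$, unless $L$ is conformal. That can happen only in the first case, and then the degree is $2$, in agreement with \cite{RBKK}.
\end{example}

\begin{example}[Collinear centers and spherical rigs]
Calibrated cameras with any distinct centers and general orientations satisfy the condition of Theorem~\ref{sharp}. So they have degree $N(n)$, even when the centers are collinear.

Suppose instead that the centers are distinct points of the unit sphere, no four of them coplanar, and that all cameras face the origin. The principal planes are tangent to the sphere, so Theorem~\ref{real}(b) applies. Every line is conformal, since $|y-P_i|^2=|y|^2-1$ on $H_i$. The degree is $N(n)-2n(n-1)$.
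\end{example}

\begin{example}[Translation]
Take calibrated cameras with distinct parallel principal planes $\{z=z_i\}$. There is one line $L$, at infinity, and it is conformal. We have $e=8n-10$ and $\nu=8n-12$. All double curves have degree one, so $\Theta=0$. Let $r\le2n-2$ be the number of distinct complex zeros of $\sum f_i^2/(z-z_i)^2$.

Each $E_H^\circ$ meets $C$ in two affine lines of degree zero. On $E_L=L\times\PP^1$, the curve $C_{\rm red}$ consists of two rulings of degree $n-1$ and $r$ opposite rulings of degree one. So $\chi(C^\circ)=2n+2(2-n)=4$ and $D\cdot C_{\rm red}=2n-2+r$. Theorem~\ref{main} gives
\[
\EDdeg(X_\cA)=2n-4+r\le4n-6 .
\]
The same computation applies to translates of one uncalibrated camera at distinct depths, with all $f_i=1$.
\end{example}

\begin{example}[Turntable]
Let $n\geq3$ and $A_j=A_0\rho^j$, where $\rho$ is a rotation of $\R^3$ by $2\pi/n$. Assume that the principal plane of $A_0$ is not fixed by $\rho$ and does not contain its axis, and that no center lies on the principal plane of another camera. If $c$ is the number of conformal lines, we claim that
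\[
\EDdeg(X_\cA)=\tfrac12(31n^2-69n+22)-4c .
\]

For suitable independent complex linear forms $x,y,z$ we have $c_j=z-\zeta^jx-\zeta^{-j}y$, with $\zeta=e^{2\pi\sqrt{-1}/n}$. Any three of the $c_j$ are independent, and all vanish at one point $p$ of the axis, possibly at infinity. So $e=27\binom{n-1}2+6\binom n2+2n-4$. As in the proof of Theorem~\ref{real}(b), $q$ is transversal along $\Sigma$, and the only singularities of $C^\circ$ outside $E_p$ are $4c$ nodes. Since the numbers $q_H(p)$ are equal, it remains to show that the curve $\sum c_j^{-2}=0$ in $E_p^\circ$ has total Milnor number $(n-3)(n-4)$.

Define the Chebyshev polynomial $T$ by $T(\alpha+\beta,\alpha\beta)=\alpha^n+\beta^n$. Then $\Pi:=\prod c_j=T(z,xy)-x^n-y^n$. Write primes for $\partial/\partial z$, and put $\xi=\Pi'/\Pi=\sum1/c_j$. Our curve is $\xi'=0$, that is, $G:=T'^2-T''\Pi=0$. At a singular point,
\[
0=(x\partial_x-y\partial_y)G=nT''(x^n-y^n).
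\]

Suppose that $x^n=y^n$. The point $x=y=0$ is not on the curve, so we may scale to get $xy=1$. Then $\Pi=T\mp2$, and its roots $z_j=\zeta^jx+\zeta^{-j}y$ are real. The identities $(z^2-4)T'^2=n^2(T^2-4)$ and $(z^2-4)T''+zT'=n^2T$ give
\[
(z^2-4)(2\xi'+\xi^2)+2z\xi=n^2 .
\]
At a singular point $\xi'=\xi''=0$. This equation and its derivative then force $z\xi=-1$ and $z^2=-4/(n^2+1)$. But for purely imaginary $z\neq0$ we have $\operatorname{Re}(z\xi)=\sum|z|^2/|z-z_j|^2>0$, a contradiction.

Hence $T''=0$, and so $T'=0$. For $xy\ne0$, the polynomials $T'$ and $T''$ have only simple roots in $z$. So $xy=0$ and $z=0$, which leaves two symmetric points. At $(x,y,z)=(1,0,0)$, give $z$ weight $1$ and $y$ weight $2$. The part of $G$ of lowest weight is $T''(z,y)$, which is reduced and has weight $n-2$. By the Milnor--Orlik formula \cite{MO}, each of the two points has Milnor number $(n-3)(n-4)/2$. This proves the claim.
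\end{example}

\end{document}
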